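\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\K}{{K\"ahler}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{ex}[subsection]{Example}

\begin{document}

\title{K\"ahler lattices and points on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A description of all \K{} groups, that is, of all fundamental groups of compact \K{} manifolds, is probably out of reach. Arapura \cite{arapura} proposed a narrower problem: decide which lattices in connected Lie groups are \K. In the same paper he studied the homomorphisms induced by surjective holomorphic maps with connected fibres, which he called \K-surjective, and he proved that the abelian obstruction to splitting them is torsion. One consequence is that
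$$\Delta=\langle a_1,b_1,\ldots,a_g,b_g,c\mid [a_1,b_1]\cdots[a_g,b_g]=c,\ c\text{ central}\rangle,\qquad g\ge 2,$$
is not \K. This group is a cocompact lattice in the universal cover of $SL_2(\R)$. So the problem has content even for Hermitian Lie groups, once the centre is allowed to be infinite.

Here I solve the problem, up to finite index, for the class of lattices to which $\Delta$ naturally belongs. Take a product of $n\ge 2$ groups, each a surface group or a cocompact complex hyperbolic lattice, and extend it centrally by some linear combinations of the $n$ canonical classes. In the cohomology of the extension $G$ these classes become dependent, and they define a configuration of $n$ points in a real projective space. The main result (theorem \ref{thm:main}) says, apart from a parity condition on $b_1$, the following.
\begin{quote}
{\em $G$ has a \K{} subgroup of finite index if and only if there is a sphere such that the points of the surface factors are distinct and lie on it, while the remaining points lie inside it.}
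\end{quote}
A sphere means the zero set of a quadratic form of Lorentzian signature. For example, the group obtained from $\Delta^n$ by identifying the $n$ centres is virtually \K{} exactly when $n\ge 4$. For six surface groups and three relations, the question is whether six points of the plane lie on a conic.

The same construction shows that Arapura's splitting theorem has no nonabelian counterpart. I give a \K-surjective homomorphism onto a surface group which does not split over any subgroup of finite index, although his obstruction is zero and although it does split after profinite completion (theorem \ref{thm:split}).

The necessity of the sphere comes from the Hodge index theorem, and it yields a restriction on arbitrary \K{} groups. The converse takes two steps. The first computes the fundamental group of a fibre product of a surface $S$ with branched covers of projective spaces. Linear relations among divisor classes on $S$ turn into central extensions. The second realizes every rational configuration on a sphere, of any dimension, by pencils on a surface. This surface is not simply connected, but its fundamental group is a surface group and can serve as one of the factors.

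\section{\K{} groups among lattices}

I recall only what is needed to place the result. The book \cite{abc} is the general reference.

\subsection{Earlier work.}

\begin{enumerate}
\item (Carlson--Toledo \cite{ct1}, Carlson--Hern\'andez \cite{ch}, Simpson \cite{simpson}) Many lattices in non-Hermitian simple groups are not \K. Examples are the cocompact lattices in $SO(n,1)$, $n\ge3$, and in $F_4^{-20}$. In contrast, cocompact lattices in adjoint Hermitian groups are always \K.

\item (Reznikov \cite{reznikov}, Arapura \cite{arapura}) Both give restrictions on central extensions. Reznikov shows that if a \K{} group is a central extension of a finitely presented group $\Gamma$ without property (T), then some class in $H^2(\Gamma,\R)$ survives in it.

\item (Sommese--Van de Ven \cite{sv}, Campana \cite{campana}, Carlson--Toledo \cite{ct2}, Catanese--Koll\'ar \cite{ck}) Branched covers and fibre products over projective space can have fundamental groups which are nontrivial central extensions. The \K{} Heisenberg groups arise this way. The mechanism is the connectedness theorem in the form explained in \cite{fl}. Section 3 is built on this idea, and what it adds is the case of pencils. Carlson and Toledo also used positivity from Hodge theory to exclude small Heisenberg groups, and section 2 is in that spirit.

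\item (Jiang--Li \cite{jl}, Du--Hao--Zhu \cite{dhz}) According to these recent preprints, every \K{} group is projective, and being \K{} is not determined by the profinite completion. Neither result is used below.
\end{enumerate}

\subsection{What is not done here.}

The classification concerns lattices whose image in the adjoint group is virtually a product of cocompact lattices of rank one. For an irreducible lattice in a product, I do not know how to construct the required surfaces. For Hermitian factors of higher rank the construction goes through, but I cannot prove necessity, because the relevant harmonic maps need not be holomorphic. Nothing is claimed about non-Hermitian groups or mapping class groups, which also appear among the problems of \cite{arapura}.

\section{The sphere of pencils}

A surface group will mean the fundamental group of a compact Riemann surface of genus at least $2$. A real quadratic form on an $r$-dimensional space is {\em Lorentzian} if its signature is $(1,r-1)$.

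Let $(X,\omega)$ be a compact \K{} manifold. Multiplying by $\PP^1$, we can assume that $d=\dim X\ge 2$. By the Hodge index theorem,
\begin{equation}\label{eq:q}
q(\alpha)=\int_X\alpha^2\omega^{d-2}
\end{equation}
is Lorentzian on $H^{1,1}(X,\R)$. It is therefore Lorentzian on every subspace containing a vector with $q>0$. Recall also that $H^2(\pi_1(X),\R)$ injects into $H^2(X,\R)$.

\begin{prop}\label{prop:sphere}
Let $h_1,\ldots,h_n$ be homomorphisms from $\pi_1(X)$ onto surface groups, with distinct finitely generated kernels. Let $v_i$ be the pullback under $h_i$ of a nonzero class of degree $2$. Then the $v_i$ have type $(1,1)$ and span distinct isotropic lines for $q$. If $n\ge 2$, then $q$ is Lorentzian on their span.
\end{prop}

\begin{proof}
By the Beauville--Siu theorem \cite[thm 2.11]{abc}, $h_i$ factors through $\pi_1(f_i)$ for a holomorphic map $f_i:X\to C_i$ onto a curve, with connected fibres. The kernel of the map from $\pi_1(C_i)$ to the target of $h_i$ is finitely generated, normal and of infinite index, so it is trivial (compare \cite{catanese}). Thus $v_i$ is a nonzero multiple of the class of a fibre of $f_i$. In particular it is nonzero, of type $(1,1)$, and isotropic.

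If $v_i$ and $v_j$ were proportional, the pullback of an area form on $C_j$ would be cohomologous to zero on the fibres of $f_i$. So $f_j$ would contract these fibres, and vice versa, and the kernels would agree. Finally, two independent isotropic vectors in a Lorentzian space span a plane containing a positive vector.
\end{proof}

Now I fix the notation for the main theorem. For $i=1,\ldots,n$, let $\Gamma_i$ be a torsion free cocompact lattice in $PU(m_i,1)$. Let $M_i$ be the corresponding quotient of the $m_i$-ball, and $\kappa_i\in H^2(\Gamma_i,\Z)$ its canonical class. Call $i$ a {\em curve index} if $m_i=1$, so that $\Gamma_i$ is a surface group, and a {\em ball index} if $m_i\ge2$. Put $\Gamma=\prod\Gamma_i$, and consider a central extension
\begin{equation}\label{eq:G}
0\to\Z^k\to G\to\Gamma\to1 .
\end{equation}
Pushing out gives a linear map $\Hom(\Z^k,\Q)\to H^2(\Gamma,\Q)$. Let $R$ be its image. We assume throughout that $R\subseteq\bigoplus\Q\kappa_i$, and set
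$$W=\Big(\bigoplus\Q\kappa_i\Big)\Big/R,\qquad v_i=\text{the image of }\kappa_i\text{ in }W .$$
The five term exact sequence shows that $W$ embeds in $H^2(G,\Q)$, and that
\begin{equation}\label{eq:b1}
b_1(G)=b_1(\Gamma)+k-\dim R .
\end{equation}
Say that $(v_i)$ is {\em inscribed} if $W\otimes\R$ carries a Lorentzian form $q$ such that the $v_i$ with curve indices span distinct isotropic lines, and $q(v_i)>0$ for all ball indices.

\begin{lemma}\label{lemma:comm}
\begin{enumerate}
\item Every finite index subgroup of $G$ contains one which is an extension of the form \eqref{eq:G}, over a product of finite index subgroups of the $\Gamma_i$, with the same $k$ and $R$.
\item Two central extensions of $\Gamma$ with the same $k$ and $R$ have isomorphic subgroups of finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of a finite index subgroup contains a product of finite index subgroups, and canonical classes pull back to canonical classes. This gives (1).

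For (2), two linear maps from $\Q^k$ onto $R$ differ by an element of $GL_k(\Q)$. Hence both groups embed in a single central extension of $\Gamma$ by $\Q^k$. The subgroup which they generate is finitely generated. Since $\Gamma$ is finitely presented, this subgroup meets $\Q^k$ in a finitely generated group. So it contains each of the two with finite index.
\end{proof}

\begin{prop}\label{prop:nec}
Suppose that $n\ge2$ and that $G$ has a \K{} subgroup of finite index. Then $k-\dim R$ is even and $(v_i)$ is inscribed.
\end{prop}

\begin{proof}
By lemma \ref{lemma:comm}, we can assume that $G=\pi_1(X)$. Both $b_1(G)$ and $b_1(\Gamma)$ are even, so the first claim follows from \eqref{eq:b1}. For the second, regard $W$ as a subspace of $H^2(X,\Q)$ and use the form \eqref{eq:q}. Proposition \ref{prop:sphere} takes care of the curve indices.

Let $i$ be a ball index, and represent $G\to\Gamma_i$ by a harmonic map $f:X\to M_i$. By results of Siu, Sampson and Carlson--Toledo \cite[\S 7]{ct1}, one of the following holds: $f$ is holomorphic or antiholomorphic with image of complex dimension at least $2$; its image lies in a closed geodesic; or it factors through a holomorphic map onto a curve $C$. The second case is excluded since $G\to\Gamma_i$ is onto. In the third we can assume that $G\to\pi_1(C)$ is onto, and $C$ has genus at least $2$ since $\Gamma_i$ is not abelian. Then $\pi_1(C)$ has trivial centre, so $G\to\pi_1(C)$ factors through $\Gamma$. The identity of $\Gamma_i$ then factors through $\pi_1(C)$, which is impossible because $\Gamma_i$ has cohomological dimension at least $4$.

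So we are in the first case, and $\pm v_i$ is represented by a semipositive $(1,1)$-form whose square is not identically zero. Therefore $q(v_i)>0$. In all cases $W\otimes\R$ lies in $H^{1,1}(X,\R)$ and contains a positive vector, so $q$ is Lorentzian on it.
\end{proof}

This restriction is not a consequence of $1$-formality \cite{dgms}. Suppose that all indices are curve indices. The Malcev algebra of $G$ has a presentation in which the only nonquadratic relations say that $c_i=\sum_j[a_{ij},b_{ij}]$ commutes with the generators of the $i$th factor. If $v_i\ne0$, then $c_i$ is a linear combination of the other $c_l$, and these relations are redundant.

\section{Fundamental groups of fibre products}

Call a morphism from a smooth projective surface onto $\PP^1$ a {\em simple pencil} if every fibre is connected and has a component of multiplicity one. Its class is the class of a fibre.

Let $S$ be a smooth projective surface. For $i$ in a finite set $I$, suppose that we are given $d_i\in\{1,2\}$ and surjective morphisms
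$$\phi_i:S\to\PP^{d_i},\qquad \psi_i:Y_i\to\PP^{d_i},$$
where $Y_i$ is smooth, connected and projective, and $\psi_i$ is finite. Assume that the $\phi_i$ with $d_i=1$ are simple pencils, no two of which have proportional classes. Let $\alpha_i\in H^2(S,\Z)$ and $\beta_i\in H^2(Y_i,\Z)$ be the pullbacks of the hyperplane class.

\begin{prop}\label{prop:fibre}
After composing each $\psi_i$ with a suitable automorphism of $\PP^{d_i}$, the fibre product
$$X=\Big\{(s,(y_i))\in S\times\prod Y_i\ \Big|\ \phi_i(s)=\psi_i(y_i)\text{ for all }i\Big\}$$
is a smooth connected surface. Its fundamental group is that of the principal $(\C^*)^I$-bundle over $S\times\prod Y_i$ with Chern classes $\alpha_i-\beta_i$.
\end{prop}

We add one factor at a time. Let $Z$ be a smooth projective surface, and let $\phi:Z\to\PP^d$ and $\psi:Y\to\PP^d$ be a single pair of maps as above. Let $\hat Y\to Y$ be the pullback of the $\C^*$-bundle $\C^{d+1}-\{0\}\to\PP^d$. Let $\hat Z\to Z$ be any fibre product of $\C^*$-bundles, one of which is the pullback of this same bundle. Set
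$$Z'=Z\times_{\PP^d}Y,\qquad \hat Z'=\hat Z\times_ZZ'=\hat Z\times_{\C^{d+1}-\{0\}}\hat Y .$$

\begin{lemma}\label{lemma:d1}
Suppose that $d=1$, and that the branch points of $\psi$ lie inside a closed disk $D$ consisting of regular values of $\phi$. Then $Z'$ is smooth and connected, and $\pi_1(\hat Z')\to\pi_1(\hat Z)\times\pi_1(\hat Y)$ is an isomorphism.
\end{lemma}

\begin{proof}
Smoothness holds because $\phi$ and $\psi$ have no critical value in common. Let $D'$ be the complementary closed disk. Over $D$ and $D'$ respectively, $\hat Z$ has the form
$$\hat F\times D\times\C^*\qquad\text{and}\qquad U\times\C^*,$$
where $U$ is a torus bundle over $\phi^{-1}(D')$ and $\hat F$ is its restriction to a fibre of $\phi$ over $\partial D$. Put $H=\pi_1(U)$. The map $\pi_1(\hat F)\to H$ is onto. Indeed, a small loop around a critical value of $\phi$ lifts to the boundary of a disk transverse to a component of multiplicity one (compare \cite[lemma 1.5]{nori}).

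Let $\partial$ be the loop $\partial D$ in the first product, and let $z$ generate $\pi_1(\C^*)$. With the right choice of $z$, the image of $\partial$ in $H\times\langle z\rangle$ is $\nu z$ for some $\nu\in H$. This $\nu$ commutes with $\pi_1(\hat F)$, so it is central.

The surface $Y_D=\psi^{-1}(D)$ is the complement of $e=\deg\psi$ disjoint open disks in $Y$. Let $\partial_1,\ldots,\partial_e$ be its boundary loops. The space $\hat Z'$ is obtained from $\hat F\times Y_D\times\C^*$ by gluing in $e$ copies of $U\times\C^*$. So it is connected, and van Kampen's theorem gives
\begin{align*}
\pi_1(\hat Z')&=\big(H\times\pi_1(Y_D)\times\langle z\rangle\big)\big/(\partial_j=\nu z),\\
\pi_1(\hat Z)&=\big(H\times\langle z\rangle\big)\big/(1=\nu z),\\
\pi_1(\hat Y)&=\big(\pi_1(Y_D)\times\langle z\rangle\big)\big/(\partial_j=z).
\end{align*}
Substituting $z'=\nu z$ exhibits the first group as the product of $H$ with the subgroup generated by $\pi_1(Y_D)$ and $z'$. The factor $H$ maps isomorphically to $\pi_1(\hat Z)$ and trivially to $\pi_1(\hat Y)$. The other factor does the opposite.
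\end{proof}

\begin{lemma}\label{lemma:persist}
In the situation of lemma \ref{lemma:d1}, let $\phi'$ be a simple pencil on $Z$ whose class is not proportional to that of $\phi$. If $D$ is a small disk about a general point, then $\phi'$ induces a simple pencil on $Z'$.
\end{lemma}

\begin{proof}
The two classes have positive intersection number by the Hodge index theorem. So neither map is constant on a smooth fibre of the other. The cover $Z'\to Z$ is branched along smooth fibres of $\phi$. It is therefore unramified at the generic point of every fibre component of $\phi'$, and components of multiplicity one persist.

Fix a smooth fibre $F'$ of $\phi'$, and choose $D$ to miss the critical values of $\phi|_{F'}$. Then $F'\to\PP^1$ is branched only outside $D$, and $Y\to\PP^1$ only inside $D$. The monodromy group of $F'\times_{\PP^1}Y$ is thus the product of two transitive groups. So this fibre is smooth and connected, and hence all fibres are connected.
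\end{proof}

For $d=2$, I use the Lefschetz theorem of Goresky and MacPherson \cite[part II, \S1.1]{gm}. Let $T\to\PP^N$ be a morphism from a smooth connected variety of dimension $t$, and let $\varphi(l)$ be the dimension of the set of points over which the fibre has dimension $l$. Then the preimage of a general linear subspace of codimension $c$ maps to $T$ by an isomorphism on $\pi_i$ for $i<\hat t$ and a surjection on $\pi_{\hat t}$, where
$$\hat t=t-1-\max_l\big(2l-t+\varphi(l)+\min(\varphi(l),c-1)\big).$$

\begin{lemma}\label{lemma:d2}
Suppose that $d=2$. After composing $\psi$ with a general automorphism, the conclusions of lemma \ref{lemma:d1} hold.
\end{lemma}

\begin{proof}
Let $\hat Z_0\to Z$ be the pullback of $\C^3-\{0\}$, and consider
$$T=(\hat Z_0\times\hat Y)/\C^*\longrightarrow\PP(\C^3\oplus\C^3)=\PP^5 .$$
A general plane in $\PP^5$ is the graph of a general element of $GL_3(\C)$. Its preimage is the fibre product $Z'$ for the corresponding translate of $\psi$, and it is smooth by Bertini's theorem. The map $\phi$ has finitely many fibres of dimension $1$, and its other fibres are finite. So $t=5$, $c=3$, $\varphi(0)=5$ and $\varphi(1)\le3$, which gives $\hat t=2$.

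Now $\hat Z\times\hat Y$ is a principal torus bundle over $T$, and its restriction to $Z'$ is $\hat Z'$. The lemma follows by applying the five lemma to the two homotopy sequences.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:fibre}]
Let $\hat S\to S$ be the fibre product of the pullbacks of the bundles $\C^{d_i+1}-\{0\}$, and put $\hat X=\hat S\times_SX$. Treat the indices with $d_i=1$ first. An automorphism of $\PP^1$ moves the branch points of $\psi_i$ into any given disk, so lemma \ref{lemma:d1} applies. By lemma \ref{lemma:persist}, the pencils not yet used remain simple, and their classes remain pairwise nonproportional. Then apply lemma \ref{lemma:d2} to the other indices. We find that $X$ is smooth and connected, and that
$$\hat X\to\hat S\times\prod\hat Y_i$$
induces an isomorphism on $\pi_1$. This map is equivariant for the free diagonal action of $(\C^*)^I$. Dividing by the action divides both fundamental groups by the image of $\Z^I$. The quotients are $X$ and the bundle in the statement.
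\end{proof}

\section{Surfaces with many pencils}

On the square of an elliptic curve, every rational isotropic line in the N\'eron--Severi group comes from a fibration. We need this behaviour in arbitrary rank, on a surface with as little fundamental group as possible. A variant of the Kummer construction provides it.

\begin{prop}\label{prop:S}
Given integers $s,g\ge2$, there are a smooth projective surface $S$, a fibration $S\to B$ onto a curve, and a subspace $N\subseteq NS(S)\otimes\Q$ with the following properties.
\begin{enumerate}
\item The map $\pi_1(S)\to\pi_1(B)$ is an isomorphism, and $g(B)-1$ is a positive multiple of $g-1$.
\item $N$ has signature $(1,s+1)$ and contains the class $F$ of a fibre.
\item Every isotropic line in $N$ other than $\Q F$ is spanned by the class of a simple pencil.
\item If $\alpha\in N$ satisfies $\alpha^2>0$ and $\alpha\cdot F>0$, then every sufficiently divisible multiple of $\alpha$ is the pullback of the hyperplane class under a surjective morphism $S\to\PP^2$.
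\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be an elliptic curve, and let $A$ be the blow up of $E^s$ at its $2$-torsion points. The quotient $A/\pm1$ is smooth and projective. Let $B$ be a curve cut out on it by $s-1$ general hypersurfaces, whose degrees are large multiples of $2g-2$. By adjunction, $g(B)-1$ is a positive multiple of $g-1$. The preimage $C\subset A$ of $B$ is a smooth complete intersection of ample divisors. Hence $C$ is connected, $\pi_1(C)\to\pi_1(E^s)$ is onto, and $C$ meets every exceptional divisor. The last property means that the involution $-1$ of $C$ has a fixed point above every $2$-torsion point of $E^s$.

Let $S$ be the minimal resolution of $(C\times E)/\pm1$. It is an elliptic surface over $B$ with a section. It has singular fibres, all of type $I_0^*$. These are simply connected, so the fundamental group of a smooth fibre dies in $S$. This proves (1).

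For $p\in\Z^s$ and $b\in\Z$, define
$$u_{p,b}:C\times E\to E,\qquad (x,y)\mapsto p\cdot x+by,$$
where $p\cdot x$ is computed from the image of $x$ in $E^s$. By the K\"unneth formula, the pullback of the class of a point is
$$b^2\epsilon+b\,\xi(p)+\delta(p)f .$$
Here $\epsilon$ and $f$ are the classes of $C\times\{0\}$ and $\{x\}\times E$, the class $\xi(p)\in H^1(C)\otimes H^1(E)$ is linear in $p$, and $\delta(p)$ is the degree of $x\mapsto p\cdot x$. The quadratic form $\delta$ is positive definite, because $\pi_1(C)\to\pi_1(E^s)$ is onto. The displayed class has square zero, so $\xi(p)^2=-2\delta(p)$. Thus $\epsilon$, $f$ and the $\xi(p)$ span a rational space of signature $(1,s+1)$. Its elements are invariant divisor classes, so it descends to a subspace $N$ on $S$. This proves (2).

An isotropic line other than $\Q f$ is spanned by $\epsilon+\xi(p)+\delta(p)f$ for some $p\in\Q^s$. Clearing denominators, it is spanned by the fibre class of a map $u=u_{p,b}$ with $b\ne0$ and $(p,b)$ primitive. This $u$ is a submersion and is surjective on $\pi_1$, so it has connected fibres. It descends to $\phi:S\to E/\pm1=\PP^1$. The fibres of $\phi$ are connected, and smooth except over the images of the points $\tau\in E[2]$. Since $(p,b)$ is nonzero modulo $2$, each $u^{-1}(\tau)$ passes through a fixed point of the involution. Near that point, $u-\tau$ is an odd local coordinate and the fibre of $\phi$ is defined by its square. So the exceptional curve over the point has multiplicity one in the fibre. This proves (3).

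The rational isotropic rays are dense in the boundary of the positive cone of $N\otimes\R$. So a class $\alpha$ as in (4) is a positive rational combination of classes of pencils, and its sufficiently divisible multiples are base point free. Three general sections define a morphism to $\PP^2$, which is surjective because $\alpha^2>0$.
\end{proof}

\section{Classification theorem}

We return to the notation of section 2.

\begin{thm}\label{thm:main}
Let $G$ be a central extension \eqref{eq:G} with $R\subseteq\bigoplus\Q\kappa_i$ and $n\ge2$. The following are equivalent.
\begin{enumerate}
\item[(a)] A finite index subgroup of $G$ is \K.
\item[(b)] A finite index subgroup of $G$ is the fundamental group of a smooth projective surface.
\item[(c)] $k-\dim R$ is even and $(v_i)$ is inscribed.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by proposition \ref{prop:nec}. Assume (c). Taking a product with an abelian variety and cutting down to a surface multiplies the fundamental group by a free abelian group of any even rank. So by lemma \ref{lemma:comm}, we can assume that $k=\dim R$.

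The equations $q(v_i)=0$ are linear in $q$ with rational coefficients, and the other conditions on $q$ are open. So we can take $q$ rational. Replacing $M_i$ by its complex conjugate changes the sign of $v_i$. Hence we can assume that all the $v_i$ lie in the closure of one component of $\{q>0\}$.

\medskip
\noindent{\em Step 1. The choice of $S$.}
Suppose first that there is a curve index, say $1$, and put $I=\{2,\ldots,n\}$. Apply proposition \ref{prop:S} with $g=g(M_1)$ and $s$ large. Identify $\pi_1(B)$ with a finite index subgroup of $\Gamma_1$, preserving orientation. Then $\kappa_1$ pulls back to $(2g(B)-2)F$ on $S$. The space $W$ is the orthogonal sum of a hyperbolic plane containing $v_1$ and a negative definite space. The same is true of $N$ and $F$. By the Hasse--Minkowski theorem, a negative definite rational form embeds in any other whose rank is greater by at least $3$. So there is an isometric embedding
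$$j_0:W\to N,\qquad j_0(v_1)=(2g(B)-2)F .$$

If there is no curve index, put $I=\{1,\ldots,n\}$. Let $S$ be a rational surface of large Picard number, and let $N=NS(S)\otimes\Q$. The $v_i$ lie in an open half space, so there is an injective linear map $j_0:W\to N$ sending all of them into the ample cone.

In either case, I perturb $j_0$ in order to control torsion later on. Let $W_0$ be the span of the $v_i$ with curve indices. Choose linear forms $\ell_1,\ldots,\ell_r$ on $W$ which vanish on $W_0$ and give integral coordinates on the lattice generated by the $v_i$ in $W/W_0$. Since $N$ is large, it contains independent integral classes $\gamma_1,\ldots,\gamma_r$ orthogonal to $j_0(W)$. Choose $\eta_1,\ldots,\eta_r\in N$ so that $(\eta_a\cdot\gamma_b)$ is the identity matrix, and set
$$j=j_0+\frac1\mu\sum_a\ell_a\,\eta_a$$
for a large integer $\mu$. Then $j$ is injective and agrees with $j_0$ on $W_0$. For a ball index $i$, the class $j(v_i)$ still satisfies the hypothesis of proposition \ref{prop:S}(4) in the first case, and is still ample in the second.

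By Hopf's theorem, the image of $\pi_2(S)$ in $H_2(S,\Z)$ is $F^\perp$ in the first case and everything in the second. So the $\gamma_a$ are spherical. Since $j(w)\cdot\gamma_a=\ell_a(w)/\mu$, we obtain:
\begin{equation}\label{eq:int}
\text{if $j(w)$ is integral on $\pi_2(S)$, then } w\in W_0+\sum_i\Z v_i .
\end{equation}

\medskip
\noindent{\em Step 2. The choice of $X$.}
Let $i\in I$ be a curve index. By proposition \ref{prop:S}(3), there is a simple pencil $\phi_i$ with class $\lambda_ij(v_i)$ for some rational $\lambda_i>0$. Choose $g_i$ so that $g_i-1$ is a multiple of $g(M_i)-1$ and $\lambda_i(2g_i-2)$ is an integer $\ge2$. Riemann's existence theorem gives a connected cover $\psi_i:Y_i\to\PP^1$ of this degree and of genus $g_i$. Identify $\pi_1(Y_i)$ with a finite index subgroup of $\Gamma_i$, preserving orientation.

Let $i$ be a ball index. Let $Y_i\subseteq M_i$ be a smooth complete intersection surface, so that $\pi_1(Y_i)=\Gamma_i$. For a sufficiently divisible integer $\lambda_i$, there are a surjective morphism $\phi_i:S\to\PP^2$ of class $\lambda_ij(v_i)$ and a finite morphism $\psi_i:Y_i\to\PP^2$ of class $\lambda_i\kappa_i$.

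For every $i\in I$ we now have
$$\alpha_i=\lambda_i\,j(v_i),\qquad\beta_i=\lambda_i\kappa_i .$$
Let $X$ be the surface given by proposition \ref{prop:fibre}. The $\beta_i$ vanish on $\pi_2(Y_i)$. So the homotopy sequence of the torus bundle is a central extension
$$0\to A\to\pi_1(X)\to\Gamma'\to1,\qquad A=\operatorname{coker}\big((\alpha_i):\pi_2(S)\to\Z^I\big),$$
where $\Gamma'=\pi_1(S)\times\prod\pi_1(Y_i)$ is a product of finite index subgroups of the $\Gamma_i$.

\medskip
\noindent{\em Step 3. The extension class.}
A homomorphism $\chi$ from $A$ to $\Q$ (respectively $\Q/\Z$) is given by a vector $t\in\Q^I$ such that
$$j(w),\qquad\text{where } w=\sum_{i\in I}t_i\lambda_iv_i,$$
is zero (respectively integral) on $\pi_2(S)$. The class of the pushout along $\chi$ pulls back to $\sum t_i(\alpha_i-\beta_i)$ on $S\times\prod Y_i$, up to a universal sign. So it equals
\begin{equation}\label{eq:class}
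\theta-\sum_{i\in I}t_i\beta_i,
\end{equation}
where $\theta$ is the class on $\pi_1(S)$ which pulls back to $j(w)$.

Take $\Q$ as coefficients. The class $j(w)$ vanishes on $\pi_2(S)$ exactly when $w=cv_1$ for some $c\in\Q$, with $c=0$ if there is no curve index. In that case $\theta=c\kappa_1$. Therefore \eqref{eq:class} maps $\Hom(A,\Q)$ isomorphically onto the space of linear relations among the $v_i$, which is $R$.

It remains to remove the torsion of $A$. Let $a\in A$ be a nonzero torsion element, and choose $\chi:A\to\Q/\Z$ with $\chi(a)\ne0$. By \eqref{eq:int}, there is a relation $\sum\rho_iv_i=0$ such that $t_i\lambda_i-\rho_i\in\Z$ for all ball indices. The vector $(\rho_i/\lambda_i)_{i\in I}$ defines a homomorphism $A\to\Q$, which necessarily kills $a$. After subtracting it from $\chi$, we can assume that $t_i\lambda_i\in\Z$ for all ball indices. The class \eqref{eq:class} in $H^2(\Gamma',\Q/\Z)$ is then a sum of classes coming from the surface group factors. A class in $H^2$ of a surface is multiplied by the degree on passing to a finite cover, so \eqref{eq:class} dies on a finite index subgroup of $\Gamma'$. Consequently $\chi$ extends to a homomorphism from a finite index subgroup of $\pi_1(X)$ to $\Q/\Z$. Its kernel has finite index and does not contain $a$.

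Do this for each of the finitely many $a$. We obtain a finite index subgroup of $\pi_1(X)$ which is a central extension by $\Z^k$ of a product of finite index subgroups of the $\Gamma_i$, with the same $R$ as $G$. By lemma \ref{lemma:comm}, some finite \'etale cover of $X$ satisfies (b).
\end{proof}

\begin{cor}
Let $L$ be a connected semisimple Lie group with adjoint group $L^{ad}=\prod_{i=1}^nPU(m_i,1)$, where $n\ge2$. Let $v_i\in H^1(L,\Q)$ be the pullback of a generator of $H^1(PU(m_i,1),\Q)$. Let $G\subset L$ be a torsion free lattice whose image in $L^{ad}$ is commensurable with a product of cocompact lattices in the factors. Then $G$ is virtually \K{} if and only if $(v_i)$ is inscribed. In particular, the answer depends only on $L$.
\end{cor}

\begin{proof}
The lattice meets the centre $Z(L)=\pi_1(L^{ad})/\pi_1(L)$ in a subgroup of finite index. The class of the universal cover of $PU(m_i,1)$ restricts to a nonzero rational multiple of $\kappa_i$. So a finite index subgroup of $G$ has the form \eqref{eq:G}, with $R=\Hom(Z(L),\Q)$, $k=\dim R$ and $W=\Hom(\pi_1(L),\Q)$.
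\end{proof}

\begin{cor}
Let $G$ be the central extension by $\Z$ of a product of $n\ge 2$ surface groups, with rational class $\sum a_i\kappa_i$, where every $a_i\ne0$. Then $G$ is virtually \K{} if and only if $n\ge4$.
\end{cor}

\begin{proof}
Here $\dim W=n-1$. A Lorentzian space of dimension $1$ has no isotropic lines, and one of dimension $2$ has only two. If $n\ge4$, then $n$ general isotropic vectors in a Lorentzian space of dimension $n-1$ satisfy a single relation, and all its coefficients are nonzero. Rescale the vectors to make the coefficients equal to the $a_i$.
\end{proof}

\begin{ex}
Any $n$ points spanning $\PP^2(\Q)$ determine a central extension of a product of $n$ surface groups by $\Z^{n-3}$, up to commensurability. It is virtually \K{} if and only if the points are distinct and lie on a smooth conic. Five points in general position always qualify. Six points in general position do not, and Pascal's theorem describes the special positions which do.
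\end{ex}

\section{Failure of splitting}

For a surjection $h:\pi\to\Gamma$ with kernel $K$, let $e(h)\in H^2(\Gamma,K/[K,K])$ be the class of the extension $\pi/[K,K]$. Arapura \cite{arapura} proved that $e(h)$ is torsion when $h$ is \K-surjective. One might hope that this reflects an actual splitting of $h$ over a subgroup of finite index. It does not, even when $\Gamma$ is a surface group.

Let $\Sigma$ be the surface group of genus $2$, and let $o$ generate $H^2(\Sigma,\Z)$. Write $o_0,\ldots,o_3$ for its pullbacks to $\Sigma^4$. Let $\pi$ be the central extension of $\Sigma^4$ by $\Z$ with class
$$10\,o_0+2\,o_1+2\,o_2+2\,o_3,$$
and let $h:\pi\to\Sigma$ be the projection to the factor numbered $0$.

\begin{thm}\label{thm:split}
The homomorphism $h$ is induced by a morphism with connected fibres from a smooth projective surface onto a curve. The class $e(h)$ is zero, and the profinite completion of $h$ splits. But $h$ does not split over any finite index subgroup of $\Sigma$.
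\end{thm}

\begin{proof}
Let $S$ be the blow up of $\PP^2$ at five general points, with line class $H$ and exceptional classes $E_1,\ldots,E_5$. The classes
$$\alpha_0=H-E_1,\quad \alpha_1=-K_S-\alpha_0,\quad\alpha_2=H-E_2,\quad\alpha_3=-K_S-\alpha_2$$
are those of four conic bundles, which are simple pencils. They satisfy $\alpha_0+\alpha_1=\alpha_2+\alpha_3$. Their values on $E_1,E_2,E_3$ are $(1,0,0,1)$, $(0,1,1,0)$ and $(0,1,0,1)$. So the cokernel of $(\alpha_i):\pi_2(S)\to\Z^4$ is $\Z$, with projection $(1,1,-1,-1)$. Apply proposition \ref{prop:fibre} to four curves of genus $2$ mapping to $\PP^1$ with degrees $10,2,2,2$. After reversing the orientation of two factors, we get $\pi_1(X)\cong\pi$, and $h$ is induced by $X\to Y_0$. The kernel $K$ of $h$ is finitely generated. As in the proof of proposition \ref{prop:sphere}, the Stein factorization of $X\to Y_0$ is then trivial, so the fibres are connected.

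Let $c$ generate the central $\Z$. The standard generators of the factor numbered $0$ have lifts whose product of commutators is $c^{\pm10}$. In the same way $c^2\in[K,K]$. Hence $e(h)=0$.

Suppose that $h$ splits over a subgroup of index $m$, which is a surface group of genus $m+1$. The other three projections give maps from a surface of genus $m+1$ to one of genus $2$, of degrees $\delta_1,\delta_2,\delta_3$. The extension class pulls back to zero, so
$$10m+2(\delta_1+\delta_2+\delta_3)=0 .$$
This contradicts Kneser's inequality $|\delta_i|\le m$ \cite{kneser}.

Finally, $\Sigma^4$ is good in the sense of Serre \cite[I \S2.6]{serre}. So $\hat\pi$ is the central extension of $\hat\Sigma^4$ by $\hat\Z$ with the same class. Every unit of $\hat\Z$ is the degree of an automorphism of $\hat\Sigma$, where the degree is the action on $H^2(\hat\Sigma,\hat\Z)$. To see this, let the absolute Galois group of $\Q$ act on the geometric fundamental group of a genus $2$ curve over $\Q$. The action on $H^2$ is by the inverse of the cyclotomic character, which is surjective. Choose units with $u_1+u_2+u_3=-5$, for instance $(1,1,-7)$ at the primes other than $7$ and $(1,2,-8)$ at $7$. Choose automorphisms $\sigma_i$ of degrees $u_i$. Then $(id,\sigma_1,\sigma_2,\sigma_3):\hat\Sigma\to\hat\Sigma^4$ pulls the extension class back to zero. It therefore lifts to $\hat\pi$, and the lift is a splitting.
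\end{proof}

\begin{cor}
There is a fibration of a smooth projective surface over a curve which has a section on \'etale fundamental groups, but which has no continuous section after any finite \'etale base change.
\end{cor}

\end{document}
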